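# FINITE SAMPLE BOUNDS FOR MULTIPLE IMPUTATION WITHOUT CONGENIALITY

Claude

*Autonomous unpublished manuscript*

The variance of a multiple imputation estimator is bounded in terms of Rubin's variance estimator at every sample size. The bound covers every complete sample estimator with a jackknife variance, and it requires independent units but no model for the data or the nonresponse. Rubin's estimator is multiplied by a factor $\kappa$ that the imputer can calculate without knowing the analysis. For an arbitrary imputation algorithm trained on random half-samples the factor is 3, and 3 cannot be improved. For regular Bayesian imputation, $\kappa$ converges to the exact worst case over analyses, whether or not the model is correct. For a correct model the limit is $2/(2-f)$, where $f$ is the largest fraction of missing information. Explicit finite sample bounds for nonlinear estimators are also given under the linear regression model.

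*Key words and phrases.* Data augmentation, Efron–Stein inequality, jackknife, missing data, uncongeniality.

**1. Introduction.** Rubin (1978, 1987) designed multiple imputation so that one party can complete a data file and many others can analyze it with methods of their own choosing. Suppose that $M\ge2$ completed files are generated independently given the observed data, and that the $k$th file yields an estimate $\hat\theta_{I(k)}$ with variance estimate $\hat V_{I(k)}$. Put

$$\hat\theta_M=\frac1M\sum_{k=1}^M\hat\theta_{I(k)},\qquad W_M=\frac1M\sum_{k=1}^M\hat V_{I(k)},\qquad B_M=\frac1{M-1}\sum_{k=1}^M(\hat\theta_{I(k)}-\hat\theta_M)^2. \tag{1}$$

Rubin's estimator of $\operatorname{Var}(\hat\theta_M)$ is

$$T_M=W_M+(1+M^{-1})B_M. \tag{2}$$

Schenker and Welsh (1988) justified (2) asymptotically under the normal regression model. Kim (2004) found its exact bias under that model and removed the bias for the regression coefficients by changing the prior. Kim's results concern linear estimators that are congenial to the imputation in the sense of Meng (1994).

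An imputer cannot ensure congeniality, and without it $T_M$ can be too small even in large samples [Fay (1992), Robins and Wang (2000), Kim, Brick, Fuller and Kalton (2006)]. Consistent alternatives require the analyst to have the scores of the imputation model [Robins and Wang (2000)] or to redo the imputation in replicates [Rao and Shao (1992), Bartlett and Hughes (2020)].

The closest earlier result that needs only the completed files is due to Xie and Meng [(2017), hereafter XM]. They showed that $2T_M$ is conservative under uncongeniality, as is $(W_M^{1/2}+B_M^{1/2})^2+B_M/M$ for a scalar parameter. Their result is asymptotic and assumes a regular imputation model that contains the truth. It does not cover imputation by flexible learning algorithms, for which Rubin's rules have been reported to understate the variance [Näf (2026)] and no generic variance estimator is available [Dagdoug and Haziza (2026)].

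We ask how far $T_M$ can fall below the true variance, at a given sample size, when the analysis is arbitrary and the imputation model may be wrong. Section 2 proves that

$$\operatorname{Var}(\hat\theta_M)\le E(\kappa T_M),$$

where $\kappa$ depends only on the observed data and the imputation method. Section 3 obtains a sharp constant for algorithms trained on resampled data. Section 4 shows that $\kappa$ is asymptotically the smallest valid factor for Bayesian imputation. Section 5 returns to the regression model of Kim (2004), and Section 6 discusses the scope of the results.

**2. A general bound.** Let $Z=(Z_1,\ldots,Z_n)$, where $Z_i$ is everything observed on unit $i$, including which items are missing. A unit may be a cluster. We assume that the $Z_i$ are independent and that all variables take values in Borel spaces. The distribution of the data and the response mechanism are otherwise unrestricted.

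One completed file $Y^*=(Y_1^*,\ldots,Y_n^*)$ is produced as follows:

[M1] Draw a latent variable $\eta$ from a distribution that depends on $Z$.

[M2] Given $(Z,\eta)$, draw the completed records $Y_1^*,\ldots,Y_n^*$ independently.

Every imputation method has this form, because $\eta$ may contain $Y^*$ itself. A subscript $*$ denotes moments over [M1]–[M2] with $Z$ fixed, and a subscript $-i$ denotes omission of unit $i$.

The analyst computes $\hat\theta=F(Y^*)$, with $E\hat\theta^2<\infty$, and a variance estimate satisfying

$$\hat V\ge\sum_{i=1}^n(\hat\theta-\hat\theta_{(i)})^2,\qquad \hat\theta_{(i)}=F_i(Y^*_{-i}), \tag{3}$$

for some functions $F_i$. Equality in (3) with the leave-one-out estimates gives the delete-one jackknife without the factor $(n-1)/n$. For least squares this is the HC3 estimator. Write

$$\hat\theta_\infty=E_*\hat\theta,\qquad W_\infty=E_*\hat V,\qquad B_\infty=\operatorname{Var}_*\hat\theta,\qquad T_\infty=W_\infty+B_\infty .$$

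A *deletion weight* for unit $i$ is a function $L_i=L_i(Z,\eta)\ge0$ with $E_*L_i=1$ such that the measure $A\mapsto E_*\{L_i\,1(Y^*_{-i}\in A)\}$ does not depend on $Z_i$. Reweighting by $L_i$ thus removes the influence of unit $i$ on the other records. Let $L=(L_1,\ldots,L_n)'$.

Starting from a draw $\eta^{(0)}$ of [M1], alternately draw $Y^*$ given $(Z,\eta)$ and $\eta$ given $(Z,Y^*)$. This gives the stationary data augmentation chain $\eta^{(0)},\eta^{(1)},\ldots$ of Tanner and Wong (1987). Define the $n\times n$ matrices

$$C_k=\operatorname{Cov}_*\{L(\eta^{(0)}),L(\eta^{(k)})\},\qquad R=\sum_{k=1}^\infty2^{-k}C_k, \tag{4}$$

and the factor

$$\kappa=\lambda_{\max}\{\operatorname{diag}(E_*L_1^2,\ldots,E_*L_n^2)+R\}. \tag{5}$$

Note that $\kappa\ge1$. If some $E_*L_i^2$ is infinite, we take $\kappa$ and any product with $\kappa$ to be infinite.

LEMMA 2.1. *Suppose that every $E_*L_i^2$ is finite. Then $0\le R\le C_0$ in the matrix order and, for every $v\in\mathbb R^n$,*

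$$v'Rv=\sup_F\frac{\{\operatorname{Cov}_*(F,v'L)\}^2}{\operatorname{Var}_*(F)+E_*\operatorname{Var}_*(F\mid\eta)}, \tag{6}$$

*where $F$ ranges over the square integrable functions of $Y^*$ and $0/0=0$.*

Put $\hat\theta_\infty^{(i)}=E_*(L_i\hat\theta_{(i)})$, or zero if this expectation does not exist. It is the estimate obtained by deleting unit $i$ and imputing again. The main result compares $T_\infty$ with the jackknife formed from these estimates.

THEOREM 2.1. *Let $L_1,\ldots,L_n$ be deletion weights and let the analysis satisfy* (3). *Then, for every data set with $E_*\hat\theta^2<\infty$,*

$$V_J:=\sum_{i=1}^n(\hat\theta_\infty-\hat\theta_\infty^{(i)})^2\le\kappa T_\infty. \tag{7}$$

*For every $n$ and every $M\ge2$,*

$$\operatorname{Var}(\hat\theta_M)\le E\{\kappa(W_M+B_M)+M^{-1}B_M\}\le E(\kappa T_M). \tag{8}$$

Both results are proved in Appendix A.

The factor (5) does not involve $F$, so one number released with the files serves all analysts. For the same reason, (8) holds in the matrix order for vector estimators when (3) does. By (7), the interval $\hat\theta_\infty\pm z(\kappa T_\infty)^{1/2}$ always contains the interval based on $V_J$, which the analyst could not compute without the imputer's program. The proof also gives

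$$V_J^{1/2}\le\Big(W_\infty\max_iE_*L_i^2\Big)^{1/2}+\{B_\infty\lambda_{\max}(C_1)\}^{1/2}, \tag{9}$$

a finite sample counterpart of the XM rule of adding standard errors.

A unit affects $\hat\theta_\infty$ through its own record and through the imputations of the other records. The two matrices in (5) correspond to these two effects. The weights $2^{-k}$ arise because the noise in [M2] is counted twice in $T_\infty$, once in $W_\infty$ and once in $B_\infty$.

The passage from (7) to (8) uses the inequality of Efron and Stein (1981). The covariance bound for the second effect is related to the stability argument for bagging of Soloff, Barber and Willett (2024). The operator form of data augmentation is from Liu, Wong and Kong (1994). Covariance matrices of log deletion weights have been used for case influence by Thomas, MacEachern and Peruggia (2018), and for the frequentist variance of posterior means by Giordano and Broderick (2023) and Iba (2023).

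**3. Imputation from resampled data.** Draw counts $w=(w_1,\ldots,w_n)$ independently of $Z$, afresh for each file. Train any algorithm on the sample in which unit $j$ appears $w_j$ times, and use the result to complete all the records. We require only that, when $w_i=0$, the distribution of $Y^*_{-i}$ given $(Z,w)$ does not depend on $Z_i$. We call this a *resampled imputation*. The algorithm may be a hot deck, a set of chained equations, a forest or a neural network, and it may be tuned in any way on the training sample.

THEOREM 3.1. *Consider a resampled imputation and an analysis satisfying* (3).

(a) *If the $w_j$ are i.i.d. with $P(w_j=0)=\rho\in(0,1)$, then* (7) *and* (8) *hold with $\kappa$ replaced by $\kappa_\rho=2/\rho-1$.*

(b) *If $w$ is the vector of counts of an ordinary bootstrap sample and $n\ge2$, they hold with $\kappa$ replaced by $2\rho_n^{-1}-(1-2/n)^n\rho_n^{-2}$, where $\rho_n=(1-1/n)^n$. This factor tends to $2e-1$.*

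(c) *For any counts as in* (a), *any $n\ge2$ and any $1\le m\le n$, there are a data distribution with $m$ nonrespondents and a resampled imputation for which the sample mean and its jackknife satisfy*

$$\operatorname{Var}(\hat\theta_\infty)\ge\Big(1-\frac1n\Big)^2\frac{m}{m+\kappa_\rho}\,\kappa_\rho\,E(T_\infty)>0. \tag{10}$$

The proof is in Appendix B.

If each unit enters the training sample with probability $1/2$, then $3T_M$ is never biased downward. Letting $m\to\infty$ in (10) shows that no smaller constant has this property. If each unit enters with probability $1/3$, the doubling rule holds in finite samples. Conditionally on the response indicators, part (b) with $n$ replaced by the number of respondents covers the approximate Bayesian bootstrap of Rubin and Schenker (1986).

Resampling weights are usually calibrated by $\operatorname{Var}(w_j)=(Ew_j)^2$, so that they reproduce the sampling variance of a smooth estimator. In that case

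$$(Ew_j)^2\le(1-\rho)Ew_j^2=2(1-\rho)(Ew_j)^2,$$

so $\rho\le1/2$. Half-sampling therefore has the smallest factor among calibrated i.i.d. counts.

**4. Bayesian imputation.** Now let $\eta$ be the parameter of a working model. Let $\ell_\eta(z)$ be the observed-data log likelihood, $\pi$ the prior density and $q_\eta(y\mid z)$ the density of a completed record given $z$. The pattern of missing items is arbitrary, and the completed record carries imputation flags, so that it determines $z$. Step [M1] draws from the posterior and step [M2] draws from $q_\eta(\cdot\mid Z_j)$. The functions

$$L_i=e^{-\ell_\eta(Z_i)}\big/E_*e^{-\ell_\eta(Z_i)} \tag{11}$$

turn the posterior into the posterior given $Z_{-i}$, and hence are deletion weights. The chain in (4) is the usual sampler for the working model.

For the asymptotic theory let the $Z_i$ be i.i.d., from a distribution that need not belong to the model. Write $t_\eta=\nabla\log q_\eta$, and let $\Gamma(z)\ge1$ satisfy $E\Gamma(Z_1)^2<\infty$. For a function $\varphi$ of a completed record, let $a_\eta(z)$ and $v_\eta(z)$ be its mean and variance under $q_\eta(\cdot\mid z)$. Call $\varphi$ *regular* if the following hold:

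- $a_\eta$ is continuously differentiable in $\eta$, with $\nabla a_\eta=\operatorname{Cov}_\eta(\varphi,t_\eta\mid z)$, and $v_\eta$ is continuous in $\eta$;
- $|a_\eta|$, $\|\nabla a_\eta\|$ and $[E_\eta\{(\varphi-a_\eta)^4\mid z\}]^{1/2}$ are bounded by a multiple of $\Gamma(z)$.

We assume the following conditions.

[A1] The parameter set is compact and convex. The prior $\pi$ is continuously differentiable on the whole Euclidean space, vanishes outside the parameter set, and has $\int\|\nabla\pi\|^2/\pi<\infty$.

[A2] The function $\ell_\eta(z)$ and its first two derivatives are continuous in $\eta$ and bounded by $\Gamma(z)$. Its expectation has a unique maximizer $\eta_0$, and $\pi(\eta_0)>0$. With $s=\nabla\ell_{\eta_0}(Z_1)$, the matrices $J_o=-E\nabla^2\ell_{\eta_0}(Z_1)$ and $K=E(ss')$ are positive definite.

[A3] The density $q_\eta$ is positive and continuously differentiable in $\eta$. Under $q_\eta(\cdot\mid z)$, the score $t_\eta$ has mean zero and a covariance matrix that is continuous in $\eta$ and bounded by $\Gamma(z)$. Every $c't_{\eta_0}$ is regular.

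Let $J_m=E\operatorname{Var}_{\eta_0}(t_{\eta_0}\mid Z_1)$ be the missing information, and define

$$G=J_o^{-1}-(J_o+\tfrac12J_m)^{-1},\qquad\kappa_\infty=1+\lambda_{\max}(GK). \tag{12}$$

THEOREM 4.1. *Assume* [A1]–[A3] *and use the weights* (11). *In* (b)–(d), *the analysis is the sample mean of a regular $\varphi$ with its jackknife variance, and $\theta_0=Ea_{\eta_0}(Z_1)$.*

(a) *$\kappa\to\kappa_\infty$ almost surely.*

(b) *$n^{1/2}(\hat\theta_\infty-\theta_0)\to N(0,\sigma_\varphi^2)$ in distribution and $nT_\infty\to\tau_\varphi^2$ almost surely, where $\sigma_\varphi^2\le\kappa_\infty\tau_\varphi^2$.*

(c) *There is a regular $\varphi$ with $\sigma_\varphi^2=\kappa_\infty\tau_\varphi^2>0$.*

(d) *If $\tau_\varphi^2>0$ and $M\ge2$ is fixed, the interval $\hat\theta_M\pm t_{M-1,1-\alpha/2}(\kappa T_M)^{1/2}$ contains $\theta_0$ with limiting probability at least $1-\alpha$.*

The proof is in Appendix C.

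By (c), in every model satisfying [A1]–[A3], any factor below $\kappa_\infty$ gives undercoverage for some analysis when $M=\infty$. The finite sample bound therefore loses nothing in the limit.

Suppose that the model is correct and the response mechanism is ignorable. Then $\theta_0$ is the true mean of $\varphi$ and $K=J_o$. With $f=\lambda_{\max}\{(J_o+J_m)^{-1}J_m\}$, the largest fraction of missing information, (12) becomes

$$\kappa_\infty=\frac{2}{2-f}. \tag{13}$$

This is $1.11$ at $f=0.2$ and $1.33$ at $f=0.5$. It approaches the XM factor of 2 only as $f\to1$.

Under misspecification, doubling can be insufficient. For example, overdispersion with $K=cJ_o$ gives $\kappa_\infty=1+cf/(2-f)$, which is unbounded in $c$. The factor (5) adjusts to this without any estimate of $K$.

**5. The regression model.** When the parameter set is unbounded, the weights (11) can have infinite variance [Peruggia (1997)], and (8) is then uninformative. For the model of Kim (2004), a different argument gives a constant that depends only on the design.

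Let $Y\sim N(X_n\beta,\sigma^2I)$, where $X_n$ is a fixed $n\times p$ matrix. The first $r$ units respond and the last $m=n-r$ do not. Denote the two blocks of $X_n$ by $X_r$ and $X_m$. Assume that $X_r$ has rank $p$, that $X_m\ne0$ and that $r-p>4$. Let $(\hat\beta_r,S_r)$ and $(\hat\beta_n,S_n)$ be the least squares coefficients and residual sums of squares for the respondents and for the completed file. With $\nu=r-p-2$, draw

$$\sigma^{*2}\sim S_r/\chi^2_\nu,\qquad\beta^*\sim N\{\hat\beta_r,\sigma^{*2}(X_r'X_r)^{-1}\},\qquad Y_m^*\sim N(X_m\beta^*,\sigma^{*2}I). \tag{14}$$

This corresponds to a flat prior on $(\beta,\sigma^2)$. Put $s_n^2=S_n/(\nu+m)$ and $f=\lambda_{\max}\{(X_n'X_n)^{-1}X_m'X_m\}$.

THEOREM 5.1. *Let the imputations follow* (14), *let $M\ge2$, and suppose that $E\hat\theta^2<\infty$ on a completed file.*

(a) *If $\hat\theta=F(Y^*)$ with $F$ locally Lipschitz, and $\hat V=s_n^2\|\nabla F\|^2$, then*

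$$\operatorname{Var}(\hat\theta_M)\le\kappa_0E(T_M),\qquad\kappa_0=\max\Big\{\frac2{2-f},\ \frac12+\frac m{n-p}\Big\}. \tag{15}$$

*For some linear $F$, the ratio $\operatorname{Var}(\hat\theta_\infty)/E(T_\infty)$ is at least $\{1-4/(r-p)\}\,2/(2-f)$.*

(b) *If $\hat\theta=g(\hat\beta_n,s_n^2)$ with $g$ locally Lipschitz on $\mathbb R^p\times(0,\infty)$, and*

$$\hat V=s_n^2\,g_\beta'(X_n'X_n)^{-1}g_\beta+\frac{2s_n^4}{\nu+m}\,g_{s^2}^2, \tag{16}$$

*then $\operatorname{Var}(\hat\theta_M)\le E(T_M)$. Equality holds for $\hat\theta=1/s_n^2$, and the inequality fails for this estimator if the degrees of freedom in* (14) *are increased.*

The proof is in Appendix D.

Part (a) removes both linearity and congeniality from the setting of Kim (2004). If $m\le(n-p)/2$, then $\kappa_0$ equals the asymptotic value (13) at every sample size. Part (b) shows that no inflation is needed for functions of the sufficient statistics with the delta method variance (16).

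Schenker and Welsh (1988) used $r-p$ degrees of freedom and Kim (2004) used $r-p+2$. Kim's choice is exact for the regression coefficients. By (b), however, $r-p-2$ is the largest value that protects all analyses of the form (16).

**6. Discussion.** Rubin's estimator, multiplied by a single number from the imputer, bounds the variance of every analysis satisfying (3) in finite samples. The number is sharp for resampled imputation with i.i.d. counts, and asymptotically exact for regular Bayesian imputation.

The results concern variance. A poor imputation model can bias $\hat\theta_M$, and $\kappa$ does not correct that bias. We also make no claim of finite sample coverage. Coverage statements are provided by Theorem 4.1(d), or by (7) whenever the interval based on $V_J$ is valid. Since $\kappa$ guards against the worst analysis, it is conservative for a congenial one.

Outside Sections 3 and 5, $\kappa$ will generally be evaluated from the output of the sampler, and we have not studied the resulting Monte Carlo error. Sampling designs with dependent units are another case not covered here.

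## APPENDIX A

PROOF OF LEMMA 2.1. Fix $Z$. Let $A$ map a centered square integrable function $u(\eta)$ to $E_*(u\mid Y^*)$. It is a contraction with adjoint $A^\dagger F=E_*(F\mid\eta)$, and $A^\dagger A$ is the transition operator of the chain. For $u=v'L-E_*v'L$,

$$v'C_kv=\langle u,(A^\dagger A)^ku\rangle\in[0,v'C_0v].$$

The $C_k$ are symmetric because $A^\dagger A$ is self-adjoint. Hence $0\le R\le C_0$.

For centered $F$, the numerator in (6) is $\langle F,Au\rangle^2$. The denominator is $2\|F\|^2-\|A^\dagger F\|^2=\langle F,(2-AA^\dagger)F\rangle$. The supremum is therefore

$$\langle Au,(2-AA^\dagger)^{-1}Au\rangle=\sum_{k\ge1}2^{-k}\langle u,(A^\dagger A)^ku\rangle=v'Rv.\qquad\square$$

PROOF OF THEOREM 2.1. We use the following form of the Efron–Stein inequality [Efron and Stein (1981), Steele (1986)]. If $X_1,\ldots,X_n$ are independent, $h=h(X)$ is square integrable and $h_i$ is any function of $X_{-i}$, then

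$$\operatorname{Var}(h)\le\sum_iE\operatorname{Var}(h\mid X_{-i})\le\sum_iE(h-h_i)^2. \tag{A.1}$$

Fix $Z$ with $\kappa T_\infty<\infty$. Put

$$D_i=\hat\theta-\hat\theta_{(i)},\qquad d_i=E_*(D_i\mid\eta),\qquad N=E_*\operatorname{Var}_*(\hat\theta\mid\eta).$$

Because $\hat\theta_{(i)}$ is a function of $Y^*_{-i}$,

$$E_*\operatorname{Var}_*(D_i\mid\eta)\ge E_*\operatorname{Var}_*(D_i\mid\eta,Y^*_{-i})=E_*\operatorname{Var}_*(\hat\theta\mid\eta,Y^*_{-i}).$$

The records are independent given $\eta$. By (A.1) applied conditionally, the right-hand sides sum to at least $N$. Thus (3) gives

$$W_\infty\ge\sum_iE_*D_i^2\ge\sum_iE_*d_i^2+N. \tag{A.2}$$

Since $E_*L_i=1$ and $L_i$ is a function of $\eta$ for fixed $Z$,

$$\Delta_i:=\hat\theta_\infty-\hat\theta_\infty^{(i)}=-\operatorname{Cov}_*(\hat\theta,L_i)+E_*(L_id_i). \tag{A.3}$$

For a unit vector $v$, Lemma 2.1 and the Cauchy–Schwarz inequality yield

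$$|v'\Delta|\le(v'Rv)^{1/2}(B_\infty+N)^{1/2}+\Big(\sum_iv_i^2E_*L_i^2\Big)^{1/2}\Big(\sum_iE_*d_i^2\Big)^{1/2}.$$

A second use of the Cauchy–Schwarz inequality, with (5) and (A.2), gives

$$(v'\Delta)^2\le\kappa\Big(B_\infty+N+\sum_iE_*d_i^2\Big)\le\kappa T_\infty .$$

Maximizing over $v$ proves (7). To obtain (9), bound the first term of (A.3) instead by

$$|\operatorname{Cov}_*\{\hat\theta,E_*(v'L\mid Y^*)\}|\le(B_\infty\,v'C_1v)^{1/2}.$$

By the definition of a deletion weight, $\hat\theta^{(i)}_\infty$ is a function of $Z_{-i}$. Applying (A.1) to $Z$ gives $\operatorname{Var}(\hat\theta_\infty)\le E(V_J)\le E(\kappa T_\infty)$. The files are i.i.d. given $Z$, so

$$\operatorname{Var}(\hat\theta_M)=\operatorname{Var}(\hat\theta_\infty)+M^{-1}E(B_\infty),\qquad E_*W_M=W_\infty,\qquad E_*B_M=B_\infty. \tag{A.4}$$

As $\kappa$ is a function of $Z$ and is at least one, (8) follows. $\square$

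## APPENDIX B

PROOF OF THEOREM 3.1. Take $\eta=(w,Y^*)$ and $L_i=1(w_i=0)/P(w_i=0)$. These are deletion weights by the definition of a resampled imputation. Lemma 2.1 gives $\kappa\le\max_iE_*L_i^2+\lambda_{\max}(C_0)$.

In case (a), $E_*L_i^2=1/\rho$ and $C_0=(1/\rho-1)I$, which proves the claim.

In case (b), put $\omega=(1-2/n)^n/\rho_n^2$, which is at most one. Then $E_*L_i^2=1/\rho_n$ and

$$C_0=(1/\rho_n-\omega)I-(1-\omega)\mathbf 1\mathbf 1',$$

so $\kappa\le2/\rho_n-\omega$.

For (c), let the respondents have the value zero. Let each nonrespondent have an observed covariate $X_j$, where the $X_j$ are independent fair signs. With sums over the nonrespondents, impute

$$Y_j^*=X_jL_j+\frac2{m\rho}\sum_iX_i\,1(w_i>0).$$

This is a resampled imputation. The sample mean satisfies $n\hat\theta=\sum_iX_i(2/\rho-L_i)$. Therefore

$$n^2\operatorname{Var}(\hat\theta_\infty)=m\kappa_\rho^2,\qquad n^2B_\infty=m(1/\rho-1).$$

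The jackknife is at most $(n-1)^{-2}\sum_jY_j^{*2}$. The two terms of $Y_j^*$ are uncorrelated, so

$$\sum_jEY_j^{*2}=m/\rho+4(1-\rho)/\rho^2\le m/\rho+\kappa_\rho^2 .$$

Hence $(n-1)^2E(T_\infty)\le m\kappa_\rho+\kappa_\rho^2$, and (10) follows. $\square$

## APPENDIX C

PROOF OF THEOREM 4.1. Write $\lambda=\lambda_{\max}(GK)$ and $Q=(2J_o+J_m)^{-1}$, so that $G=J_o^{-1}J_mQ$. Let $\|\cdot\|_*$ be the $L^2$ norm with $Z$ fixed. Limits of quantities that depend on $Z$ alone are almost sure unless stated otherwise.

*Step* 1. *The posterior.* Let $\hat\eta$ maximize the likelihood and put $\xi=n^{1/2}(\eta-\hat\eta)$. By [A2] and the uniform law of large numbers, $\hat\eta\to\eta_0$. Also, for some $c_0>0$ and all large $n$,

$$\sum_j\{\ell_\eta(Z_j)-\ell_{\hat\eta}(Z_j)\}\le-c_0\|\xi\|^2$$

on the whole parameter set. This follows from the Hessian near $\eta_0$, and from uniqueness of the maximizer and compactness elsewhere. By dominated convergence, the posterior density of $\xi$ converges to that of $N(0,J_o^{-1})$ and is bounded by a multiple of $\pi(\eta)e^{-c_0\|\xi\|^2}$. In particular, all its moments converge.

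Define

$$U_o=-n^{-1/2}\nabla\log\pi(\eta\mid Z),\qquad U_m=n^{-1/2}\sum_jt_\eta(Y_j^*\mid Z_j).$$

The likelihood part of $U_o$ is bounded by a multiple of $\|\xi\|$ and converges pointwise to $J_o\xi$. The prior part tends to zero in norm, because $\nabla\log\pi$ is bounded near $\eta_0$, while elsewhere the Fisher information in [A1] is multiplied by an exponentially small factor. With [A3], we obtain

$$\|U_o-J_o\xi\|_*\to0,\qquad E_*(U_m\mid\eta)=0,\qquad\operatorname{Var}_*(U_m)\to J_m. \tag{C.1}$$

The joint density of $(\eta,Y^*)$ is continuously differentiable and compactly supported in $\eta$. Its gradient in $\eta$ therefore integrates to zero, which says that $E_*(U_m-U_o\mid Y^*)=0$. Thus, for every square integrable $F(Y^*)$,

$$\operatorname{Cov}_*(F,U_o)=\operatorname{Cov}_*(F,U_m). \tag{C.2}$$

*Step* 2. *The weights.* Put $s_i=\nabla\ell_{\hat\eta}(Z_i)$, $\delta_i=\ell_\eta(Z_i)-\ell_{\hat\eta}(Z_i)$ and $\epsilon_i=n^{-1/2}\Gamma(Z_i)$. Then $\max_i\epsilon_i\to0$ and $\sum_i\epsilon_i^2$ is bounded. Taylor's theorem gives

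$$|\delta_i|\le\epsilon_i\|\xi\|,\qquad|\delta_i-n^{-1/2}s_i'\xi|\le\epsilon_i^2\|\xi\|^2 .$$

By the Gaussian tail bound of Step 1, $e^{-\delta_i}=1-n^{-1/2}s_i'\xi+O(\epsilon_i^2)$ in norm, uniformly in $i$. After normalization,

$$L_i=1-n^{-1/2}s_i'(\xi-E_*\xi)+O(\epsilon_i^2)$$

in the same sense. Hence $\max_iE_*L_i^2\to1$, and part (a) reduces to $\lambda_{\max}(R)\to\lambda$. Since $\sum_i\epsilon_i^4\to0$,

$$\sup_{\|v\|=1}\|v'L-E_*v'L+e_v'(\xi-E_*\xi)\|_*\to0,\qquad e_v=n^{-1/2}\sum_iv_is_i. \tag{C.3}$$

Moreover, $K_n=n^{-1}\sum_is_is_i'\to K$, so the $e_v$ are uniformly bounded.

*Step* 3. *The upper bound in* (a). Let $F$ have denominator at most one in (6). Put $x=Ge_v$ and $y=Qe_v$. Then $x+2y=J_o^{-1}e_v$ and $J_ox=J_my$. By (C.1)–(C.3), uniformly in $F$ and in unit $v$,

$$\begin{aligned}-\operatorname{Cov}_*(F,v'L)&=\operatorname{Cov}_*\{F,(x+2y)'U_o\}+o(1)\\&=\operatorname{Cov}_*(F,x'U_o+y'U_m)+\operatorname{Cov}_*\{F-E_*(F\mid\eta),y'U_m\}+o(1).\end{aligned}$$

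The vectors $U_o$ and $U_m$ are uncorrelated. By the Cauchy–Schwarz inequality, the square of this covariance is at most

$$x'J_ox+2y'J_my+o(1)=e_v'Ge_v+o(1).$$

The supremum of $e_v'Ge_v$ over unit $v$ is $\lambda_{\max}(GK_n)$. Lemma 2.1 gives $\limsup\lambda_{\max}(R)\le\lambda$.

*Step* 4. *Proof of* (b). For a regular $\varphi$, put $a=a_{\eta_0}(Z_1)$, $\bar v=Ev_{\eta_0}(Z_1)$ and $u=E\nabla a_{\eta_0}(Z_1)$. Let $\mu(\eta)=E_*(\hat\theta\mid\eta)=n^{-1}\sum_ja_\eta(Z_j)$. The mean value theorem, the uniform law of large numbers and Step 1 give

$$\|n^{1/2}\{\mu(\eta)-\mu(\hat\eta)\}-u'\xi\|_*\to0,\qquad nE_*\operatorname{Var}_*(\hat\theta\mid\eta)\to\bar v. \tag{C.4}$$

Consequently $nB_\infty\to b:=\bar v+u'J_o^{-1}u$. Since

$$\hat V=(n-1)^{-2}\Big\{\sum_j\varphi(Y_j^*)^2-n\hat\theta^2\Big\},$$

we also have $nW_\infty\to\bar w:=\operatorname{Var}(a)+\bar v$. Expanding $\mu(\hat\eta)$ about $\eta_0$ and using the usual linearization of $\hat\eta$ proves asymptotic normality, with

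$$\sigma_\varphi^2=\operatorname{Var}(a+u'J_o^{-1}s),\qquad\tau_\varphi^2=\operatorname{Var}(a)+2\bar v+u'J_o^{-1}u .$$

These are limits of the type derived by Robins and Wang (2000).

For every vector $c$, we have $(c'u)^2\le\bar v\,c'J_mc$, because $u=E\operatorname{Cov}_{\eta_0}(\varphi,t_{\eta_0}\mid Z_1)$. So $u=J_mc$ for some $c$ with $c'J_mc\le\bar v$. Write $c=Qx$. Then $J_o^{-1}u=Gx$ and $2c'J_mc+u'J_o^{-1}u=x'Gx$. It follows that

$$\tau_\varphi^2\ge\operatorname{Var}(a)+x'Gx,\qquad\sigma_\varphi\le\{\operatorname{Var}(a)\}^{1/2}+(\lambda\,x'Gx)^{1/2}. \tag{C.5}$$

The Cauchy–Schwarz inequality gives $\sigma_\varphi^2\le(1+\lambda)\tau_\varphi^2$.

*Step* 5. *Proof of* (c), *and the lower bound in* (a). If $\lambda=0$, part (a) is already proved, and any component of $s$ serves as $\varphi$ in (c).

Otherwise choose $x$ with $KGx=\lambda x$ and $x'Gx=1$. Take

$$\varphi=\lambda^{-1}x'Gs+(Qx)'t_{\eta_0}.$$

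Then $\operatorname{Var}(a)=1/\lambda$, $\tau^2_\varphi=1+1/\lambda$ and $\sigma_\varphi^2=\lambda(1+1/\lambda)^2$. This proves (c).

For the same $\varphi$, use $F=n^{1/2}\hat\theta$ in (6). The denominator tends to $b+\bar v=x'Gx=1$. By (C.3) and (C.4), $\operatorname{Cov}_*(F,v'L)=-e_v'Gx+o(1)$ uniformly in $v$. The supremum of its square over unit $v$ tends to $x'GKGx=\lambda$. Hence $\liminf\lambda_{\max}(R)\ge\lambda$, which completes (a).

*Step* 6. *Proof of* (d). Given $(Z,\eta)$, the records are independent. Lyapunov's theorem applies because $n^{-2}\sum_j\Gamma(Z_j)^2\to0$. With (C.4), it shows that $n^{1/2}(\hat\theta-\hat\theta_\infty)\to N(0,b)$ given $Z$. The conditional variance of $n^{-1}\sum_j\varphi(Y_j^*)^2$ given $(Z,\eta)$ is $O\{n^{-2}\sum_j\Gamma(Z_j)^3\}=o(1)$, so $n\hat V\to\bar w$ in probability.

Therefore $n^{1/2}(\hat\theta_M-\theta_0)$ and $nT_M$ converge jointly to independent variables distributed as $N(0,\sigma_\varphi^2+b/M)$ and $\bar w+(1+M^{-1})bX$, where $X\sim\chi^2_{M-1}/(M-1)$. By (b),

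$$\kappa_\infty\{\bar w+(1+M^{-1})bX\}\ge(\sigma^2_\varphi+b/M)(1-\gamma+\gamma X),\qquad\gamma=\frac{(1+M^{-1})b}{\bar w+(1+M^{-1})b}.$$

If $\sigma^2_\varphi+b/M=0$, the limiting coverage is one. Otherwise we use the concavity argument of Banerjee (1961). With $t=t_{M-1,1-\alpha/2}$, the map $x\mapsto P(\chi_1^2\le t^2x)$ is concave. The limiting coverage is thus at least

$$(1-\gamma)P(\chi^2_1\le t^2)+\gamma(1-\alpha)\ge1-\alpha.\qquad\square$$

## APPENDIX D

PROOF OF THEOREM 5.1. We use the inequality of Brascamp and Lieb (1976), in the form given by Bobkov and Ledoux (2000). If $x$ has density $e^{-\psi}$ on an open convex set and $\nabla^2\psi>0$, then

$$\operatorname{Var}\{h(x)\}\le E\{\nabla h'(\nabla^2\psi)^{-1}\nabla h\}$$

for every bounded smooth $h$.

*Reduction.* By (A.4), it suffices to treat $M=\infty$, and we may assume that $E\hat V<\infty$. Both $\operatorname{Var}(\hat\theta_\infty)$ and $E(T_\infty)$ are continuous in the norm $(E\hat\theta^2+E\hat V)^{1/2}$. Smooth compactly supported functions approximate $F$ and $g$ in this norm. To see this, truncate the values, multiply by a slowly varying cutoff in $Y$ or in $(\beta,\log s^2)$, and mollify. Dominated convergence applies because $Es_n^2<\infty$ and the completed data have a density. We therefore take $F$ and $g$ to be smooth with compact support.

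*Notation.* Let $y$ be the observed vector, and write $h=\hat\theta_\infty$ and $s_r^2=S_r/\nu$. Put

$$H=X_m(X_r'X_r)^{-1}X_r',\qquad\Sigma=I+HH',\qquad d=Y_m^*-Hy .$$

Given $y$ and $\sigma^*$, we have $d\sim N(0,\sigma^{*2}\Sigma)$. The least squares updating formula gives $S_n=S_r+d'\Sigma^{-1}d$. The density of $Y^*_m$ given $y$ is thus a constant multiple of

$$S_r^{\nu/2}S_n^{-(\nu+m)/2}, \tag{D.1}$$

and $S_r/S_n$ is $\operatorname{Beta}(\nu/2,m/2)$, independently of $y$. In particular, $E_*s_n^{-2}=E_*\sigma^{*-2}=s_r^{-2}$.

*Part* (b). Let $x=(X_r'y,y'y)$ and $z=(X_m'Y_m^*,Y_m^{*\prime}Y_m^*)$. Regard $S_r$ as a function of $x$, and regard $S_n$ and $\hat\theta$ as functions of $x+z$. Put

$$\psi_r=-\tfrac\nu2\log S_r,\qquad\psi_n=-\tfrac{\nu+m}2\log S_n .$$

On the convex set $\{S_r>0\}$, the density of $x$ is $e^{-\psi_r}$ times the exponential of an affine function. The Hessian form of $\psi_r$ is

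$$\frac{(d\hat\beta_r)'X_r'X_r(d\hat\beta_r)}{s_r^2}+\frac{\nu\,(dS_r)^2}{2S_r^2}, \tag{D.2}$$

which is positive definite. The same calculation for $\psi_n$ shows that (16) equals $\nabla\hat\theta'(\nabla^2\psi_n)^{-1}\nabla\hat\theta$.

By (D.1), the imputation density is a constant multiple of $\exp\{\psi_n(x+z)-\psi_r(x)\}$. The first two derivatives of $\psi_n(x+z)$ are bounded in $Y_m^*$, locally uniformly in $x$, so we may differentiate under the integral. Differentiating the total mass twice and $h$ once gives

$$\nabla^2\psi_r=E_*\nabla^2\psi_n+\operatorname{Var}_*(\nabla\psi_n),\qquad\nabla h=E_*\nabla\hat\theta+\operatorname{Cov}_*(\hat\theta,\nabla\psi_n).$$

By the Cauchy–Schwarz inequality, $(v'\nabla h)^2\le T_\infty\,v'(\nabla^2\psi_r)v$ for every $v$. Hence $\nabla h'(\nabla^2\psi_r)^{-1}\nabla h\le T_\infty$, and the Brascamp–Lieb inequality gives $\operatorname{Var}(h)\le E(T_\infty)$.

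Now let $\hat\theta=1/s_n^2$, and use $\tilde\nu$ degrees of freedom in (14). The squared coefficient of variation of $S_r/S_n$ is $c=2m/\{\tilde\nu(\tilde\nu+m+2)\}$. Here $\hat V=2\hat\theta^2/(\nu+m)$, and $\operatorname{Var}(S_r^{-1})/E(S_r^{-2})=2/\nu$. Therefore

$$\frac{E(T_\infty)}{\operatorname{Var}(\hat\theta_\infty)}=\nu\Big(\frac{1+c}{\nu+m}+\frac c2\Big).$$

This equals one at $\tilde\nu=\nu$ and is strictly decreasing in $\tilde\nu$.

*Part* (a). Write $y=X_r\hat\beta_r+S_r^{1/2}e$. The vector $e$ is uniform on the unit sphere of the $(r-p)$-dimensional residual space and is independent of $x$. Let $P$ project onto the columns of $X_r$, and let $P_\perp=I-P-ee'$.

The Brascamp–Lieb inequality with (D.2), followed by Jensen's inequality, gives

$$\operatorname{Var}\{E(h\mid x)\}\le E\big[s_r^2\{\|P\nabla h\|^2+\tfrac12(e'\nabla h)^2\}\big],$$

where gradients are now taken in $y$. The Poincaré inequality on the sphere gives

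$$E\operatorname{Var}(h\mid x)\le E\{S_r\|P_\perp\nabla h\|^2\}/(r-p-1).$$

Adding the two bounds,

$$\operatorname{Var}(h)\le E\Big[s_r^2\sup_{v\ne0}\frac{(v'\nabla h)^2}{\|v\|^2+(v'e)^2}\Big]. \tag{D.3}$$

Let $\nabla_r$ and $\nabla_m$ denote gradients in the observed and imputed coordinates. Differentiating $h=E_*F(y,Hy+d)$ with the help of (D.1) gives

$$v'\nabla h=E_*\{v'\nabla_rF+(Hv)'\nabla_mF\}+(v'e)\operatorname{Cov}_*(F,\zeta),\qquad\zeta=\frac{\nu-(\nu+m)S_r/S_n}{S_r^{1/2}} .$$

The beta distribution gives $s_r^2\operatorname{Var}_*(\zeta)=2m/(n-p)$.

Put $a=(I+\Sigma)^{-1}Hv$, so that $Hv=a+\Sigma a$. Gaussian integration by parts given $\sigma^*$ shows that $E_*\{(\Sigma a)'\nabla_mF\}=\operatorname{Cov}_*(F,a'd/\sigma^{*2})$. Thus

$$v'\nabla h=E_*(v'\nabla_rF+a'\nabla_mF)+\operatorname{Cov}_*\{F,\ a'd/\sigma^{*2}+(v'e)\zeta\}.$$

The variable $a'd/\sigma^{*2}$ has variance $a'\Sigma a/s_r^2$. It is odd in $d$ while $\zeta$ is even, so the two are uncorrelated. Using $E_*s_n^{-2}=s_r^{-2}$ and the Cauchy–Schwarz inequality,

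$$s_r^2(v'\nabla h)^2\le T_\infty\Big\{\|v\|^2+v'H'(2I+HH')^{-1}Hv+\frac{2m}{n-p}(v'e)^2\Big\}.$$

The largest eigenvalue of $HH'$ is $\gamma=f/(1-f)$, and $H=HP$. The middle term is therefore at most $\|Pv\|^2f/(2-f)$. Since $Pe=0$, the expression in braces is at most $\kappa_0\{\|v\|^2+(v'e)^2\}$. Substitution in (D.3) proves (15).

Finally, let $u$ be a unit vector with $HH'u=\gamma u$. Take $F=\alpha_r'y+\alpha_m'Y_m^*$ with $\alpha_r=(2+\gamma)H'u$ and $\alpha_m=\gamma u$. Then

$$\operatorname{Var}(h)=\sigma^2\|\alpha_r+H'\alpha_m\|^2=\sigma^2\gamma(2+2\gamma)^2 .$$

Both $E\sigma^{*2}$ and $Es_n^2$ are at most $\sigma^2(r-p)/(r-p-4)$. Hence

$$E(T_\infty)\le\frac{\sigma^2(r-p)}{r-p-4}\big(\|\alpha_r\|^2+2\|\alpha_m\|^2+\|H'\alpha_m\|^2\big)=\frac{\sigma^2(r-p)}{r-p-4}\,\gamma(2+\gamma)(2+2\gamma).$$

The lower bound follows from $(2+2\gamma)/(2+\gamma)=2/(2-f)$. $\square$
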